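\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=450pt, totalheight=650pt, centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\fK}{\mathfrak K}
\newcommand{\La}{\Lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lc}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Llin}{\Lambda^{\mathrm{lin}}}
\newcommand{\Lrem}{\Lambda^{\mathrm{rem}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

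\begin{document}

\title[Forms of Christ-Journ\'e type]{A short proof of the estimates for\\ multilinear forms of Christ-Journ\'e type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^{p_1}(\R^d)\times\dots\times L^{p_{n+2}}(\R^d)$ estimates of Seeger, Smart and Street for the Christ-Journ\'e forms and their generalizations. It lowers the growth of the constant from $n^2\log^3 n$ to $n\log n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $d$-commutators}
Fix $0<\eps<1$, and consider a tempered distribution $\kappa$ on $\R^d$ which is locally integrable away from the origin and obeys
\begin{equation}\label{cz}
\|\widehat\kappa\|_\infty\le C,\qquad |\kappa(x)|\le \frac{C}{|x|^{d}},\qquad
|\kappa(x+h)-\kappa(x)|\le \frac{C|h|^\eps}{|x|^{d+\eps}}\quad\text{for } |h|\le \frac{|x|}2 .
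\end{equation}
We write $\|\kappa\|_{CZ(\eps)}$ for the best constant. With $m_{x,y}f=\int_0^1 f(x-s(x-y))\,ds$, the \emph{Christ-Journ\'e form} of order $n\ge1$ is
\begin{equation}\label{CJ}
\La_{\rm CJ}(f_1,\dots,f_{n+2})=\iint \kappa(x-y)\Big(\prod_{i=1}^n m_{x,y}f_i\Big)f_{n+1}(y)f_{n+2}(x)\,dx\,dy .
\end{equation}
Its meaning for nonintegrable $\kappa$ is recalled in \S\ref{pfCJ}. Freezing $f_1,\dots,f_n$ produces the \emph{$d$-commutator} of Christ and Journ\'e \cite{cj}, who bounded it on $L^p$, with polynomial growth in $n$, when the frozen functions are in $L^\infty$. Seeger, Smart and Street \cite{sss} allowed each of the $n+2$ functions its own exponent and obtained the constant $n^2\log^3(2+n)$. The purpose of this paper is to give a short, self-contained proof of their theorem. The constant that comes out is smaller.

\begin{thm}\label{thmCJ}
Let $d,n\ge1$ and $\delta>0$. If $1+\delta\le p_l\le\infty$ and $\sum_{l=1}^{n+2}p_l^{-1}=1$, then
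\[
|\La_{\rm CJ}(f_1,\dots,f_{n+2})|\le C_{d,\eps,\delta}\,\|\kappa\|_{CZ(\eps)}\; n\log(2+n)\prod_{l=1}^{n+2}\|f_l\|_{p_l}.
\]
\end{thm}

The general boundedness theorem of \cite{sss}, for kernels built from a Besov space, is proved with the same improvement. This is Theorem \ref{thmgen} below.

\subsection{Background and previous results}
The interest in finite exponents $p_1,\dots,p_n$ stems from Bressan's problem on mixing flows \cite{bressan}; the connection is explained in \cite{hsss}. The following results are closest to ours.

\smallskip
(i) For $d=1$ the subject begins with Calder\'on's commutator \cite{calderon}. Polynomial growth in $n$, for $p_1=\dots=p_n=\infty$, is due to Coifman, McIntosh and Meyer \cite{cmm}. General exponents were treated by Duong, Grafakos and Yan \cite{dgy} and by Muscalu \cite{muscalu}.

\smallskip
(ii) For $d\ge2$ and $p_1=\dots=p_n=\infty$, the bound in \cite{cj} is $O(n^a)$ for every $a>2$. For the full range of exponents in these dimensions we know of no proof other than that of \cite{sss}.

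\smallskip
(iii) More is known when $d=1$, $\kappa(x)=1/x$, and $f_1=\dots=f_n$ is bounded and real. Hern\'andez, Mateu and Prat proved the $L^2$ bound $O(n)$ in \cite{hmp1}, following Mateu and Verdera, and the bound $O(1)$ in \cite{hmp2}. Theorem \ref{thmCJ} does not contain these results.

\smallskip
(iv) The $d$-commutators are of weak type $(1,1)$. For $n=1$ this is due to Grafakos and Honz\'ik \cite{gh} in the plane and to Seeger \cite{seeger} in all dimensions. Lai \cite{lai} recently proved it for all $n$, taking the $L^2$ bound as an input.

\subsection{Towards a shorter proof}
The proof in \cite{sss} first shows that the class of kernels is stable under permutations of the functions. It then splits the form into five families of terms, which are estimated separately by almost orthogonality, Carleson measures and extensions of a theorem of Journ\'e.

We retain only three properties of a single scale of the form: cancellation, locality and $L^2$ smoothing. These are symmetric in the functions, so no theory of adjoints is needed. We localize to the cubes of a random dyadic grid and apply Taylor's formula at the averages of the functions. The constant term vanishes. The linear terms need not be estimated at all: on average they add up to a form with the same three properties and half the size, which can be absorbed. The remainder has two factors of mean zero, and is controlled by the orthogonality of martingale differences and the Carleson embedding theorem.

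Several ingredients are borrowed. The isolation of two oscillating factors, the smoothing effect of averages over lines, and the use of Carleson measures all go back to \cite{cj} and \cite{sss}. The class of kernels and the final interpolation are those of \cite{sss}, and the coordinates in Lemma \ref{smooth} were suggested by the discussion of projective space there. The rest of the proof of that lemma is a standard velocity averaging argument, cf.\ \cite{glps}. Random grids and the absorption of a small averaged error are familiar from Nazarov, Treil and Volberg \cite{ntv03}; see also Hyt\"onen \cite{hyt}. Lemma \ref{carl} is a Bellman function argument in the manner of \cite{ntv99}. In \S\ref{secLp} we play $L^2$ decay against slow growth at $L^1$, as in Duoandikoetxea and Rubio de Francia \cite{drf}. No result of \cite{cj} or \cite{sss} is used in the proofs.

\section*{Selected notation}
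\begin{itemize}
\item $N=n+2$ and $\vec f=(f_1,\dots,f_N)$; functions are complex valued. Exponents as in Theorem \ref{thmCJ} are called \emph{$\delta$-admissible}.
\item Constants implied by $\lc$ are independent of $n$. They may depend on $d$, $\eps$, $\delta$, the exponent $p$ of \S\ref{secoutline}, and the functions $\phi,\chi$ below.
\item $|x|_\infty=\max_i|x_i|$, $\tau_hg=g(\cdot-h)$, and $\widehat g(\xi)=\int e^{-\imath x\cdot\xi}g(x)\,dx$.
\item $g^{(t)}=t^dg(t\,\cdot)$ on $\R^d$, and $\vs^{(t)}(\alpha,v)=t^d\vs(\alpha,tv)$ on $\R^n\times\R^d$.
\item We fix $\phi\in C_0^\infty(\R^d)$ with $\int\phi=1$ and put $\psi=\phi-\phi^{(1/2)}$. Convolution with $\psi^{(2^k)}$ in the variable $v\in\R^d$ is denoted by $\Delta_k$.
\item We fix a nonnegative $\chi\in C_0^\infty((0,1))$ with $\int\chi=1$.
\item A cube $Q$ has center $z_Q$, the concentric cube of half the side length is $\frac12Q$, and $\av{g}_Q$ is the mean of $g$ over $Q$.
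\end{itemize}

\section{Statements of the main results}

\subsection{Boundedness of multilinear forms}
For $\vs\in L^1(\R^n\times\R^d)$ set
\[
\La[\vs](\vec f)=\iint\vs(\alpha,v)I(\alpha,v)\,d\alpha\,dv,\qquad
I(\alpha,v)=\int f_{n+2}(x)f_{n+1}(x-v)\prod_{i=1}^nf_i(x-\alpha_iv)\,dx .
\]
By H\"older's inequality, $|\La[\vs](\vec f)|\le\|\vs\|_1\prod_l\|f_l\|_{p_l}$ for admissible exponents.

\begin{defn}[\cite{sss}]
For $0<\eps\le1$, the space $\cB_\eps$ is defined by the norm
\begin{align*}
\|\vs\|_{\cB_\eps}={}&\max_{1\le i\le n}\iint(1+|\alpha_i|)^\eps|\vs|\,d\alpha\,dv
+\sup_{\substack{1\le i\le n\\0<h\le1}}h^{-\eps}\iint|\vs(\alpha+he_i,v)-\vs(\alpha,v)|\,d\alpha\,dv\\
&+\iint(1+|v|)^\eps|\vs|\,d\alpha\,dv
+\sup_{0<|h|\le1}|h|^{-\eps}\iint|\vs(\alpha,v+h)-\vs(\alpha,v)|\,d\alpha\,dv .
\end{align*}
For a tempered distribution $K$ on $\R^n\times\R^d$ put
\[
\|K\|_{\fK_0}=\sup_{k\in\Z}\|\Delta_kK\|_1,\qquad \|K\|_{\fK_\eps}=\sup_{k\in\Z}\|(\Delta_kK)^{(2^{-k})}\|_{\cB_\eps}.
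\]
\end{defn}

\begin{thm}\label{thmgen}
Let $0<A\le B$, and let $\vs_j$, $j\in\Z$, satisfy $\iint\vs_j=0$, $\|\vs_j\|_1\le A$ and $\|\vs_j\|_{\cB_\eps}\le B$. Let $f_l\in L^{p_l}(\R^d)$, with $\delta$-admissible exponents.

\textup{(i)} We have
\[
\sum_{j\in\Z}\big|\La[\vs_j^{(2^j)}](\vec f)\big|\le C_{d,\eps,\delta}\;nA\log\Big(2+n\frac BA\Big)\prod_{l=1}^N\|f_l\|_{p_l}.
\]

\textup{(ii)} Suppose also that $\int\vs_j(\alpha,v)\,dv=0$ for almost every $\alpha$, and that $K=\sum_j\vs_j^{(2^j)}$ in the sense of tempered distributions. Then $\La[K](\vec f):=\sum_j\La[\vs_j^{(2^j)}](\vec f)$ depends only on $K$ and $\vec f$, and
\[
|\La[K](\vec f)|\le C_{d,\eps,\delta}\;n\|K\|_{\fK_0}\log\Big(2+n\frac{\|K\|_{\fK_\eps}}{\|K\|_{\fK_0}}\Big)\prod_{l=1}^N\|f_l\|_{p_l}.
\]
\end{thm}

This contains the main boundedness result \cite[Theorem 2.8]{sss}, which has $n^2\log^3$ in place of $n\log$ and assumes cancellation in $v$ in both parts. The kernels in the classes $\mathcal K_\eps$ of that paper have a decomposition as in (ii), with a smaller $\eps$, by \cite[Theorem 2.6]{sss}. We neither use nor reprove that description.

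\subsection{Forms associated with measures}
A finite complex measure $\mu$ on $(\R^d)^N$, of total variation $\|\mu\|$, defines the form
\[
\La_\mu(\vec f)=\iint\prod_{l=1}^Nf_l(x-a_l)\,dx\,d\mu(a).
\]

\begin{defn}\label{defM}
For $r>0$ and $R\ge1$, the class $\cM(r,R)$ consists of the measures $\mu$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\mu\|\le1$ and $\int d\mu=0$.
\item[(b)] $|a_k-a_l|_\infty\le r$ for all $k,l$ and all $a$ in the support of $\mu$.
\item[(c)] For all $i\ne k$ and $h\in\R^d$,
\[
|\La_\mu(f_1,\dots,f_i-\tau_hf_i,\dots,f_N)|\le R\Big(\frac{|h|_\infty}r\Big)^{1/2}\|f_i\|_2\|f_k\|_2\prod_{l\ne i,k}\|f_l\|_\infty .
\]
\end{enumerate}
\end{defn}

The class is invariant under permutations of $a_1,\dots,a_N$ and under multiplication by unimodular constants. The dilation $a\mapsto ta$ carries $\cM(r,R)$ to $\cM(tr,R)$.

\begin{thm}\label{thmmeas}
If $\mu_j\in\cM(2^{-j},R)$ for $j\in\Z$, then for $\delta$-admissible exponents
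\[
\sum_{j\in\Z}|\La_{\mu_j}(\vec f)|\le C_{d,\delta}\;n\log(2+nR)\prod_{l=1}^N\|f_l\|_{p_l}.
\]
\end{thm}

Theorems \ref{thmCJ} and \ref{thmgen} are derived from this in \S\ref{seckernels}. The remaining sections prove Theorem \ref{thmmeas}.

\section{Kernels}\label{seckernels}

\subsection{A smoothing estimate}
Let $\Omega_\rho=[-\rho,\rho]^{n+d}$.

\begin{lemma}\label{smooth}
Let $\rho\ge1$ and let $\vs\in C^\infty$ be supported in $\Omega_{2\rho}$. Suppose that $\sup_v\int|D\vs(\alpha,v)|\,d\alpha\le M$ whenever $D$ is the identity or a first order partial derivative. Then for $1\le i,k\le N$ with $i\neq k$,
\[
|\La[\vs](f_1,\dots,f_i-\tau_hf_i,\dots,f_N)|\lc nM\rho^{d+\frac12}|h|^{\frac12}\|f_i\|_2\|f_k\|_2\prod_{l\ne i,k}\|f_l\|_\infty .
\]
\end{lemma}

\begin{proof}
Two extra variables put all the functions on the same footing. For $s\in\R$ and $\lambda>0$ let
\[
t=(s+\lambda\alpha_1,\dots,s+\lambda\alpha_n,\,s+\lambda,\,s)\in\R^N,\qquad w=v/\lambda .
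\]
Then $I(\alpha,v)=\int\prod_{l=1}^Nf_l(x-t_lw)\,dx$ and $dt\,dw=\lambda^{n-d}\,ds\,d\lambda\,d\alpha\,dv$. Hence
\[
\La[\vs](\vec f)=\iiint\sigma(t,w)\prod_{l=1}^Nf_l(x-t_lw)\,dx\,dt\,dw,\qquad
\sigma(t,w):=\chi(s)\chi(\lambda-1)\lambda^{d-n}\vs(\alpha,v).
\]
The function $\sigma$ is in $C_0^\infty$, and on its support $1<\lambda<2$ and $|w|_\infty\le2\rho$. There the $t_i$-derivatives of $s=t_N$, $\lambda=t_{N-1}-t_N$, $\alpha_l=(t_l-t_N)/\lambda$ and $v=\lambda w$ are $O(\rho)$. For fixed $w$ we have $dt=\lambda^n\,ds\,d\lambda\,d\alpha$, so the chain rule gives
\begin{equation}\label{sigma}
\sup_w\int\big(|\sigma|+|\partial_{t_i}\sigma|\big)\,dt\lc n\rho M .
\end{equation}

Define $g_w\in L^2$ by $\widehat{g_w}(\xi)=(1-\imath w\cdot\xi)^{-1}(1-e^{-\imath h\cdot\xi})\widehat{f_i}(\xi)$. Then
\[
(f_i-\tau_hf_i)(x-t_iw)=(1+\partial_{t_i})\big[g_w(x-t_iw)\big].
\]
No other $f_l$ involves $t_i$. We integrate by parts in $t_i$ and use H\"older's inequality in $x$ and \eqref{sigma}. This bounds the form in the lemma by a constant times
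\[
n\rho M\,\|f_k\|_2\prod_{l\ne i,k}\|f_l\|_\infty\int_{|w|_\infty\le2\rho}\|g_w\|_2\,dw .
\]
Now $|1-e^{-\imath h\cdot\xi}|^2\le2|h||\xi|$ and $\int_{|w|_\infty\le2\rho}(1+(w\cdot\xi)^2)^{-1}dw\lc\rho^{d-1}|\xi|^{-1}$. By Plancherel's theorem, $\int_{|w|_\infty\le2\rho}\|g_w\|_2^2\,dw\lc\rho^{d-1}|h|\,\|f_i\|_2^2$. The Cauchy-Schwarz inequality in $w$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmgen}, given Theorem \ref{thmmeas}}
We normalize $\|f_l\|_{p_l}=1$.

\subsubsection*{Part \textup{(i)}}
We may assume $A=1$. For $\rho\ge2$ let $\Phi_\rho$ be the tensor product of $n+d$ copies of $\rho\chi(\rho\,\cdot)$, and set
\[
U_\rho\vs_j=\Phi_\rho*(\one_{\Omega_\rho}\vs_j)+\Phi_\rho\int_{\R^{n+d}\setminus\Omega_\rho}\vs_j .
\]
This is the convolution of $\Phi_\rho$ with a measure on $\Omega_\rho$ which has integral $0$ and total variation at most $1$. Therefore $U_\rho\vs_j$ has integral $0$ and $L^1$ norm at most $1$, and it satisfies the hypotheses of Lemma \ref{smooth} with $M\lc\rho^{d+1}$. Applying the $\cB_\eps$ bound to one coordinate at a time, we get
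\[
\|\vs_j-U_\rho\vs_j\|_1\le\|\vs_j-\Phi_\rho*\vs_j\|_1+2\int_{\R^{n+d}\setminus\Omega_\rho}|\vs_j|\lc nB\rho^{-\eps}.
\]

Let $\rho_\nu=2^\nu(2+nB)^{1/\eps}$. Put $\vs_{j,0}=U_{\rho_0}\vs_j$ and $\vs_{j,\nu}=U_{\rho_\nu}\vs_j-U_{\rho_{\nu-1}}\vs_j$ for $\nu\ge1$. Then $\vs_j=\sum_{\nu\ge0}\vs_{j,\nu}$ in $L^1$, and $\|\vs_{j,\nu}\|_1\le C_02^{-\nu\eps}$ with $C_0\lc1$. Let $\mu_{j,\nu}$ be the image of the measure $C_0^{-1}2^{\nu\eps}\vs_{j,\nu}\,d\alpha\,dv$ under
\[
(\alpha,v)\mapsto2^{-j}(\alpha_1v,\dots,\alpha_nv,v,0),
\]
so that $\La[\vs_{j,\nu}^{(2^j)}]=C_02^{-\nu\eps}\La_{\mu_{j,\nu}}$. Choose a power of two $r_\nu\in[8\rho_\nu^2,16\rho_\nu^2)$. By Lemma \ref{smooth} and scaling, $\mu_{j,\nu}\in\cM(2^{-j}r_\nu,R_\nu)$ with
\[
R_\nu\lc2^{\nu\eps}n\rho_\nu^{2d+3/2}r_\nu^{1/2}\lc\rho_\nu^{2d+5};
\]
here we used $2^{\nu\eps}\le\rho_\nu$ and $n\le\rho_\nu$. Theorem \ref{thmmeas}, applied for each $\nu$, yields
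\[
\sum_j\big|\La[\vs_j^{(2^j)}](\vec f)\big|\lc\sum_{\nu\ge0}2^{-\nu\eps}\,n\log\rho_\nu\lc n\log(2+nB).
\]

\subsubsection*{Part \textup{(ii)}}
For $m\in\Z$ we have
\[
\|\Delta_m\vs_j\|_1\lc B2^{-\eps|m|},\qquad\|\Delta_m\vs_j\|_{\cB_\eps}\lc B2^{|m|}.
\]
For $m\ge0$ the first bound follows from $\int\psi=0$ and the regularity of $\vs_j$ in $v$. For $m<0$ it follows from $\int\vs_j\,dv=0$ and $\|\tau_v\psi^{(2^m)}-\psi^{(2^m)}\|_1\lc(2^m|v|)^\eps$. The second bound holds because $\psi^{(2^m)}$ is supported where $|v|\lc2^{|m|}$.

Since $\Delta_{j+m}\vs_j^{(2^j)}=(\Delta_m\vs_j)^{(2^j)}$, part (i) gives
\[
\sum_j\big|\La[\Delta_{j+m}\vs_j^{(2^j)}](\vec f)\big|\lc n\log(2+n)\,B\,(1+|m|)2^{-\eps|m|}.
\]
So the double series $\sum_{j,k}\La[\Delta_k\vs_j^{(2^j)}](\vec f)$ converges absolutely. Moreover $\sum_k\Delta_k\vs_j^{(2^j)}=\vs_j^{(2^j)}$, by the cancellation in $v$, and $\sum_j\Delta_k\vs_j^{(2^j)}=\Delta_kK$, both with convergence in $L^1$. Summing in the two orders shows that $\La[K](\vec f)=\sum_k\La[\Delta_kK](\vec f)$, which depends only on $K$ and $\vec f$. Now apply (i) to the functions $(\Delta_kK)^{(2^{-k})}$. \qed

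\subsection{Proof of Theorem \ref{thmCJ}}\label{pfCJ}
Let $\|\kappa\|_{CZ(\eps)}=1$; this norm is dilation invariant. The functions $\kappa_j=\psi*\kappa^{(2^{-j})}$ satisfy
\[
|\kappa_j(v)|+|\nabla\kappa_j(v)|\lc(1+|v|)^{-d-\eps}.
\]
For bounded $v$ this follows from the first condition in \eqref{cz}. For large $v$ it follows from the third, as $\psi$ and $\nabla\psi$ have integral zero. Also $\int\kappa_j=0$, since $|\widehat{\kappa_j}|\le|\widehat\psi|$. Thus $\vs_j=\one_{[0,1]^n}\otimes\kappa_j$ has integral zero and $\|\vs_j\|_{\cB_{\eps/2}}\lc1$. Theorem \ref{thmgen}(i) gives the asserted bound for the series
\[
\sum_j\La[\vs_j^{(2^j)}](\vec f)=\lim_{k\to\infty}\int\big(\phi^{(2^k)}*\kappa-\phi^{(2^{-k})}*\kappa\big)(v)\,G(v)\,dv,
\]
where $G(v)=\int_{[0,1]^n}I(\alpha,v)\,d\alpha$.

As in \cite{sss}, this series defines $\La_{\rm CJ}$ in general. It agrees with \eqref{CJ} in the two cases where that formula has a direct meaning. If all $f_l$ are in $C_0^\infty$, then so is $G$, and the limit is $\av{\kappa,G}$ because $\widehat\kappa$ is bounded. If $\kappa\in L^1$, the limit is $\int\kappa G$, because $G$ is bounded and tends to $0$ at infinity. For the last claim, note that two of the $p_l$ are finite, so that $I(\alpha,v)\to0$ as $|v|\to\infty$ whenever $\alpha_1,\dots,\alpha_n,1,0$ are distinct. \qed

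\section{Outline of the proof of boundedness}\label{secoutline}

In \S\ref{secinterp} we deduce Theorem \ref{thmmeas} from the following special case.

\begin{thm}\label{thmtwo}
Let $1<p<2$, let $\cJ\subset\Z$ be finite, and let $\mu_j\in\cM(2^{-j},R)$ for $j\in\cJ$. Then
\[
\Big|\sum_{j\in\cJ}\La_{\mu_j}(\vec f)\Big|\le C_{d,p}\;n\log(2+nR)\,\|f_1\|_p\|f_2\|_{p'}\prod_{l=3}^N\|f_l\|_\infty .
\]
\end{thm}

We may take $f_1,f_2$ bounded and compactly supported. From now on $\|f_l\|_\infty\le1$ for $l\ge3$. The classes $\cM(r,R)$ increase with $R$, so we may also assume that $R\ge C_1N$, where $C_1=C_1(d)$ is the constant found in \S\ref{seclin}. Let $q$ and $L$ be the least integers with
\begin{equation}\label{qL}
2^q\ge8dN,\qquad 2^L\ge2^{d+q+4}R^2 .
\end{equation}
Then $L\lc\log(2+nR)$. We shift the index, so that henceforth $\mu_j\in\cM(2^{-j-q},R)$.

\subsection{The basic decomposition}
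Let $\cD$ be the standard dyadic grid translated by a random vector, uniformly distributed in $[0,2^{-\min\cJ})^d$. Denote by $\cD_j$ its cubes of side $2^{-j}$, and by $\E$ the expectation. For $j\in\cJ$ and $F\in L^1$,
\begin{equation}\label{random}
\E\sum_{Q\in\cD_j}|Q|F(z_Q)=\int F(z)\,dz .
\end{equation}
In particular $\E\sum_{Q\in\cD_j}\one_{\frac12Q}=2^{-d}$. For $j\in\cJ$ and $Q\in\cD_j$ define
\[
\La_Q(\vec f)=\La_{\mu_j}(\one_{\frac12Q}f_1,f_2,\dots,f_N).
\]
By property (b), this involves only the restrictions of the $f_l$ to $Q$. By (a), it vanishes if all of them are constant. With $c_l=\av{f_l}_Q$, put
\[
\Llin_Q(\vec f)=\sum_{i=1}^N\La_Q(c_1,\dots,c_{i-1},f_i,c_{i+1},\dots,c_N),\qquad\Lrem_Q=\La_Q-\Llin_Q .
\]
Both are multilinear forms, and
\begin{equation}\label{split}
\La_{\mu_j}=2^d\,\E\sum_{Q\in\cD_j}\Llin_Q+2^d\,\E\sum_{Q\in\cD_j}\Lrem_Q .
\end{equation}

\subsection{The main estimates}

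\begin{prop}\label{proplin}
For each $j\in\cJ$ there is $\mu_j'\in\cM(2^{-j},R)$ with $2^d\,\E\sum_{Q\in\cD_j}\Llin_Q=\frac12\La_{\mu_j'}$.
\end{prop}

\begin{prop}\label{proprem}
For every position of the grid,
\[
\Big|\sum_{j\in\cJ}\sum_{Q\in\cD_j}\Lrem_Q(\vec f)\Big|\lc nL\,\|f_1\|_p\|f_2\|_{p'} .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmtwo}, given the two propositions]
Fix $J\ge1$. Let $\Theta$ be the supremum of $|\sum_j\La_{\mu_j}(\vec f)|$ over all families as in the theorem with at most $J$ members, and over all $\vec f$ with $\|f_1\|_p,\|f_2\|_{p'}\le1$. By H\"older's inequality $\Theta\le J<\infty$. The measures $\mu_j'$ form another such family. Hence \eqref{split} gives $\Theta\le\frac12\Theta+CnL$, and so $\Theta\le2CnL$, whatever the value of $J$.
\end{proof}

\section{The linear terms: Proof of Proposition \ref{proplin}}\label{seclin}

By scaling we may take $j=0$, so that $\mu=\mu_0\in\cM(2^{-q},R)$. Let $Q_0=[-\frac12,\frac12]^d$ and
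\[
u=\one_{Q_0},\qquad u_i(x)=\int\one_{\frac12Q_0}(x-a_i+a_1)\,d\mu(a).
\]
For $Q\in\cD_0$ we have $\av{f_l}_Q=f_l*u(z_Q)$ and $\La_Q(1,\dots,f_i,\dots,1)=f_i*u_i(z_Q)$. By \eqref{random},
\[
2^d\,\E\sum_{Q\in\cD_0}\Llin_Q(\vec f)=2^d\sum_{i=1}^N\int(f_i*u_i)\prod_{l\ne i}(f_l*u)\,dz=\tfrac12\La_{\mu'}(\vec f),
\]
where $\mu'$ has the density $2^{d+1}\sum_iu_i(a_i)\prod_{l\ne i}u(a_l)$. It remains to check that $\mu'\in\cM(1,R)$.

Since $\int d\mu=0$, we have $\int u_i=0$ and $u_i=\int(\tau_{a_i-a_1}\one_{\frac12Q_0}-\one_{\frac12Q_0})\,d\mu(a)$. Also
\[
\|\tau_h\one_{\frac12Q_0}-\one_{\frac12Q_0}\|_1\le2^{2-d}d\,|h|_\infty .
\]
Therefore $\|u_i\|_1\le2^{2-d-q}d$ and $\|\mu'\|\le8dN2^{-q}\le1$, which proves (a). All $u_i$ are supported in $Q_0$, which proves (b). Finally, each function $g\in\{u,u_1,\dots,u_N\}$ satisfies $\|g\|_1\le1$ and $\|g-\tau_hg\|_1\lc\min\{1,|h|_\infty\}\le|h|_\infty^{1/2}$. By the inequalities of Young and H\"older, (c) holds with the constant $C_1(d)N\le R$. \qed

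\section{Basic $L^2$ estimates}

The grid is now fixed. Let $E_j$ be the conditional expectation with respect to $\cD_j$. For $Q\in\cD_j$ put
\[
D_{Q,0}f=\one_QE_jf,\qquad D_{Q,m}f=\one_Q\big(E_{j+mL}f-E_{j+(m-1)L}f\big),\quad m\ge1 .
\]
These are mutually orthogonal projections on $L^2$ whose sum is multiplication by $\one_Q$. We measure oscillation on $Q$ by
\[
\om_Q(f)=\Big(\frac1{|Q|}\sum_{m\ge1}2^{-m}\|D_{Q,m}f\|_2^2\Big)^{1/2}.
\]
For fixed $m\ge1$, each difference $E_{\nu+1}-E_\nu$ occurs in $E_{j+mL}-E_{j+(m-1)L}$ for exactly $L$ values of $j$. Hence
\begin{equation}\label{orth}
\sum_{Q\in\cD}\|D_{Q,m}f\|_2^2\le L\|f\|_2^2,\qquad\sum_{Q\in\cD}|Q|\,\om_Q(f)^2\le L\|f\|_2^2 .
\end{equation}

\subsection{Two entries of mean zero}

\begin{lemma}\label{twoosc}
Let $j\in\cJ$, $Q\in\cD_j$ and $i\ne k$. If $g_i,g_k\in L^2(Q)$ have mean zero and the other $g_l$ are bounded, then
\[
|\La_Q(g_1,\dots,g_N)|\le4|Q|\,\om_Q(g_i)\,\om_Q(g_k)\prod_{l\ne i,k}\|g_l\|_\infty .
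\]
\end{lemma}

\begin{proof}
Assume $\|g_l\|_\infty\le1$ for $l\ne i,k$. Expand $g_i=\sum_{m\ge1}D_{Q,m}g_i$ and $g_k=\sum_{m'\ge1}D_{Q,m'}g_k$. We claim that the term with indices $m,m'$ is at most
\[
4^{1-\max\{m,m'\}}\|D_{Q,m}g_i\|_2\|D_{Q,m'}g_k\|_2 .
\]
Since $4^{-\max\{m,m'\}}\le2^{-m-m'}$, the lemma then follows by the Cauchy-Schwarz inequality.

For $m=m'=1$ the claim is H\"older's inequality. Otherwise we may assume that $m\ge m'$ and $m\ge2$. Put $\nu=j+(m-1)L$, and write the term as $\La_{\mu_j}(F_1,\dots,F_N)$, with the cutoff $\one_{\frac12Q}$ included in $F_1$. The cutoff increases no norms. It also commutes with $E_\nu$, because $\nu\ge j+2$, so that $E_\nu F_i=0$.

Let $G\in L^2$ represent $\La_{\mu_j}$ as a linear functional of the $i$th entry, the other $F_l$ being fixed. Property (c) says that $\|G-\tau_hG\|_2\le R(2^{j+q}|h|_\infty)^{1/2}\|F_k\|_2$. By Jensen's inequality on each cube of $\cD_\nu$, and by \eqref{qL},
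\[
\|G-E_\nu G\|_2^2\le2^{\nu d}\int_{|h|_\infty\le2^{-\nu}}\|G-\tau_hG\|_2^2\,dh\le2^{d+q}R^2\,2^{-(m-1)L}\|F_k\|_2^2\le16^{1-m}\|F_k\|_2^2 .
\]
Our term equals $\int(G-E_\nu G)F_i$, and the claim follows.
\end{proof}

\subsection{The Taylor remainder}
For $Q\in\cD$ define
\[
S_Q=\sum_{l=3}^N\big(1-|\av{f_l}_Q|^2\big)\ge0,\qquad\beta_Q=\frac1{1+S_Q}\sum_{l=3}^N\om_Q(f_l).
\]

\begin{lemma}\label{taylor}
For $j\in\cJ$, $Q\in\cD_j$ and $f_1,f_2\in L^2$,
\[
|\Lrem_Q(\vec f)|\lc|Q|\,\big(\om_Q(f_1)+\beta_Q|\av{f_1}_Q|\big)\big(\om_Q(f_2)+\beta_Q|\av{f_2}_Q|\big).
\]
\end{lemma}

\begin{proof}
On $Q$ write $f_l=c_l+g_l$ with $c_l=\av{f_l}_Q$, and let $\om_l=\om_Q(f_l)=\om_Q(g_l)$. For $0\le\theta\le1$ put $b_\theta=(c_3+\theta g_3,\dots,c_N+\theta g_N)$ and
\[
F(\theta)=\La_Q(g_1,c_2,b_\theta)+\La_Q(c_1,g_2,b_\theta),\qquad H(\theta)=\La_Q(c_1,c_2,b_\theta).
\]
Then $\La_Q(\vec f)=\La_Q(g_1,g_2,b_1)+F(1)+H(1)$. Since $H(0)=\La_Q(c_1,\dots,c_N)=0$, we also have $\Llin_Q(\vec f)=F(0)+H'(0)$. Thus
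\[
\Lrem_Q(\vec f)=\La_Q(g_1,g_2,b_1)+\int_0^1F'(\theta)\,d\theta+\int_0^1(1-\theta)H''(\theta)\,d\theta .
\]
By Lemma \ref{twoosc} the first term is at most $4|Q|\om_1\om_2$. For $l\ge3$ we have on $Q$
\[
|c_l+\theta g_l|\le1-(1-\theta)(1-|c_l|)\le\exp\big(-\tfrac12(1-\theta)(1-|c_l|^2)\big).
\]
The product of these bounds over $l\ge3$, with at most two factors left out, does not exceed $e^{1-(1-\theta)S_Q/2}$. By the Leibniz rule, $F'$ and $H''$ are sums of terms with two entries of mean zero. Lemma \ref{twoosc} therefore gives
\begin{align*}
|F'(\theta)|&\lc|Q|\,e^{-(1-\theta)S_Q/2}\,(\om_1|c_2|+|c_1|\om_2)\sum_{l\ge3}\om_l,\\
|H''(\theta)|&\lc|Q|\,e^{-(1-\theta)S_Q/2}\,|c_1c_2|\Big(\sum_{l\ge3}\om_l\Big)^2 .
\end{align*}
It remains to use $\int_0^1(1-\theta)^{k-1}e^{-(1-\theta)S/2}\,d\theta\lc(1+S)^{-k}$ for $k=1,2$.
\end{proof}

\subsection{A Carleson condition}

\begin{lemma}\label{carl}
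For every $P\in\cD$ we have $\sum_{Q\in\cD,\,Q\subset P}|Q|\beta_Q^2\le2nL|P|$.
\end{lemma}

\begin{proof}
Let $S_j=\sum_{l\ge3}(1-|E_jf_l|^2)$, which equals $S_Q$ on $Q\in\cD_j$. By orthogonality,
\[
\sum_{l\ge3}\|D_{Q,m}f_l\|_2^2\le\int_Q(S_j-S_{j+mL}),\qquad m\ge1 .
\]
By convexity, $(s-s')(1+s)^{-2}\le(1+s')^{-1}-(1+s)^{-1}$ for $s,s'\ge0$. Together with the Cauchy-Schwarz inequality in $l$, this gives
\[
|Q|\beta_Q^2\le n\sum_{m\ge1}2^{-m}\int_Q\Big(\frac1{1+S_{j+mL}}-\frac1{1+S_j}\Big).
\]
Sum over the cubes $Q\in\cD_j$ contained in $P$, and then over $j$. For fixed $m$ the sum in $j$ telescopes, and is at most $mL|P|$ because $0<(1+S_j)^{-1}\le1$. Finally $\sum_m m2^{-m}=2$.
\end{proof}

\begin{rem}
The weight $(1+S_Q)^{-1}$ serves only to replace $n^2$ by $n$. Without it, \eqref{orth} gives Lemma \ref{carl} at once with the constant $n^2L$, and this already suffices for the theorem of \cite{sss}.
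\end{rem}

\section{The remainder: Proof of Proposition \ref{proprem}}\label{secLp}

\subsection{Two results from Calder\'on-Zygmund theory}
The first is the dyadic Carleson embedding theorem: if $\sum_{Q\subset P}|Q|\beta_Q^2\le\gamma|P|$ for all $P\in\cD$, then
\begin{equation}\label{embed}
\sum_{Q\in\cD}|Q|\beta_Q^2|\av{f}_Q|^2\le4\gamma\|f\|_2^2 .
\end{equation}
Indeed, grouping the cubes with $|\av f_Q|>\lambda$ under the maximal ones bounds the sum by $\gamma$ times the squared $L^2$ norm of the dyadic maximal function of $f$.

For the second, let $T$ be linear with $\|T\|_{L^2\to L^2}\le A_2$. Suppose that $\int_{\R^d\setminus P}|Tu|\le A_1\|u\|_1$ whenever $u\in L^2$ is supported in a cube $P\in\cD$ and $\int u=0$. The Calder\'on-Zygmund decomposition at height $\lambda/A_2$ gives $\lambda|\{|Tf|>\lambda\}|\lc(A_1+A_2)\|f\|_1$, as in \cite[\S II.2]{stein}. By the Marcinkiewicz theorem \cite[Theorem 1.3.2]{grafakos},
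\begin{equation}\label{marc}
\|T\|_{L^p\to L^p}\lc(A_1+A_2)^{\frac2p-1}A_2^{2-\frac2p},\qquad1<p<2 .
\end{equation}

\subsection{Conclusion of the proof}
For $m\ge0$ define an operator $T_m$ by
\begin{equation}\label{Tm}
\int g\,T_mf=\sum_{j\in\cJ}\sum_{Q\in\cD_j}\Lrem_Q(D_{Q,m}f,g,f_3,\dots,f_N).
\end{equation}
The sum in the proposition equals $\sum_m\int f_2\,T_mf_1$, so it suffices to show that $\sum_m\|T_m\|_{L^p\to L^p}\lc nL$.

We apply Lemma \ref{taylor} to \eqref{Tm} and use the Cauchy-Schwarz inequality in $Q$. By \eqref{orth}, \eqref{embed} and Lemma \ref{carl},
\[
\sum_Q|Q|\big(\om_Q(g)+\beta_Q|\av g_Q|\big)^2\lc nL\|g\|_2^2 .
\]
The same estimates bound the corresponding sum for $D_{Q,m}f$. If $m=0$, then $\om_Q(D_{Q,0}f)=0$ and the sum is $\lc nL\|f\|_2^2$. If $m\ge1$, then $D_{Q,m}f$ has mean zero and the sum equals $2^{-m}\sum_Q\|D_{Q,m}f\|_2^2\le2^{-m}L\|f\|_2^2$. Hence
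\[
\|T_m\|_{L^2\to L^2}\lc2^{-m/2}nL .
\]

Next let $u\in L^2$ be supported in $P\in\cD_k$, with $\int u=0$. Let $g$ be bounded, compactly supported, and zero on $P$. In \eqref{Tm} with $f=u$, the term of $Q\in\cD_j$ vanishes if $Q\cap P=\emptyset$ or $Q\subset P$. It also vanishes if $j+mL\le k$, since $E_\nu u=0$ for $\nu\le k$. This leaves at most $mL$ ancestors of $P$. The form $\Lrem_Q$ consists of $N+1$ terms, each bounded by $\|D_{Q,m}u\|_1\|g\|_\infty\le2\|u\|_1\|g\|_\infty$. Thus
\[
\int_{\R^d\setminus P}|T_mu|\lc m\,nL\,\|u\|_1 .
\]
Now \eqref{marc} gives $\|T_m\|_{L^p\to L^p}\lc(1+m)2^{-m/p'}nL$, which is summable in $m$. \qed

\section{Interpolation}\label{secinterp}

We finish the proof of Theorem \ref{thmmeas} as in \cite[\S15]{sss}. After multiplying the $\mu_j$ by unimodular constants, it suffices to bound the finite sums $\La=\sum_{j\in\cJ}\La_{\mu_j}$ uniformly. Let $p=\min\{1+\delta,3/2\}$. For $\delta$-admissible exponents the point $(1/p_1,\dots,1/p_N)$ lies in the polytope
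\[
\Pi=\big\{x\in[0,1/p]^N:\ x_1+\dots+x_N=1\big\}.
\]
A vertex of $\Pi$ has at most one coordinate strictly between $0$ and $1/p$. As $1/2<1/p<1$, its nonzero coordinates are $1/p$ and $1/p'$. The classes $\cM(r,R)$ are permutation invariant, so Theorem \ref{thmtwo} bounds the norm of $\La$ at every vertex by $C_{d,p}\,n\log(2+nR)$. By multilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.1]{bl}, the logarithm of the norm of $\La$ on $L^{1/x_1}\times\dots\times L^{1/x_N}$ is a convex function of $x$. The same bound therefore holds on all of $\Pi$. \qed

\end{document}
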